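\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Simple Right Alternative Superalgebras:\\
Shestakov's Problem in Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
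A problem of Shestakov in the Dniester Notebook asks for the simple
finite-dimensional right alternative superalgebras. We show that in
characteristic zero the nil radical of the even part of any finite-dimensional
right alternative superalgebra is the even part of an ideal. Thus a simple
superalgebra has an even part that is either semisimple or nil. Together with a
theorem of Pchelintsev and Shashkov, this completes the classification of the
simple unital superalgebras over an algebraically closed field of
characteristic zero. There is exactly one further simple superalgebra whose
even part is not nil, and it has dimension two. The remaining case is wild: we
embed every finite-dimensional graded commutative algebra generated in degree
one into a simple superalgebra with nilpotent even part, from which it can be
recovered up to isomorphism.

\medskip
\noindent\emph{Key words:} right alternative superalgebra; simple
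superalgebra; nil radical; wild problem

\smallskip
\noindent\emph{2020 Mathematics Subject Classification:} 17D15; 17A70; 17A65
\end{abstract}

\section{Introduction}

An algebra is right alternative if it satisfies $(uv)v=u(vv)$, that is, if the
map sending an element to its right multiplication preserves squares. Matrix
algebras and the octonions have this property. Albert~\cite{Albert49,Albert54}
proved that, in finite dimension and characteristic different from two,
semisimple right alternative algebras are alternative, see also~\cite{Thedy}.
In infinite dimension there are simple right alternative algebras that are not
alternative, the first of which was found by Mikheev~\cite{Mikheev}.

For superalgebras, new simple objects appear already in finite dimension. In
Problem~3.100 of the Dniester Notebook~\cite{Dniester}, Shestakov asked for a
description of the simple finite-dimensional superalgebras in several
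varieties, among them the right alternative ones. The corresponding question
for noncommutative Jordan superalgebras of characteristic zero was answered by
Pozhidaev and Shestakov~\cite{PozhShest}, and for complex binary Lie
superalgebras by Abdelwahab and Kaygorodov~\cite{AK}. Da Silva, Murakami and
Shestakov~\cite{SMS} constructed simple right alternative superalgebras of
small dimension. The problem has since been the subject of a long series of
papers by Pchelintsev and Shashkov, surveyed in~\cite{PSsurvey}.

This work has followed two lines. The first concerns unital superalgebras.
Those with semisimple even part were classified in~\cite{PS20}, which leaves
the question whether the even part must be semisimple. In characteristic zero
this was proved when the even part is strongly associative~\cite{PS17} and
when it is associative and commutative~\cite{PS18}. Shashkov~\cite{Shashkov}
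proved it, over an algebraically closed field, when the even part is strongly
alternative, meaning that the whole superalgebra is an alternative bimodule
over it. The second line concerns the \emph{singular} superalgebras, which are
the simple ones whose even part has zero multiplication. They are known to be
so-called extended doubles, and have been studied up to isomorphism in small
dimensions, see~\cite{Pchel25,PS5}.

In this article we impose no condition on the even part or on its action on
the odd part. The main result, Theorem~\ref{th:main}, lists all simple
finite-dimensional right alternative superalgebras over an algebraically
closed field of characteristic zero whose even part is not nil. In particular,
it lists all the unital ones. It rests on Theorem~\ref{th:radical}, which says
that the nil radical of the even part extends to an ideal. That theorem holds
for every finite-dimensional right alternative superalgebra, simple or not,
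over any field of characteristic zero.

The plan is the following. Section~\ref{sec:ras} fixes the notation and
reviews the known simple superalgebras. In Section~\ref{sec:trace}, we
introduce a trace form, quote the two structure theorems that we use and state
the main result. The radical is extended to an ideal in
Section~\ref{sec:radical}. Section~\ref{sec:nonunital} deals with
superalgebras that have a semisimple even part but no unit, and the proof of
the main theorem is assembled in Section~\ref{sec:proof}. There we also
explain what happens in positive characteristic, where the classification
remains open.

Section~\ref{sec:embedding} treats the case of a nil even part. We construct
simple superalgebras whose even parts are nilpotent of arbitrarily large
index. To our knowledge, all earlier finite-dimensional examples with nil even
part are singular. The construction shows that the classification in this case
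contains the classification of pairs of matrices up to simultaneous
similarity, see Theorem~\ref{th:embedding} and Corollary~\ref{cor:wild}.

\section{Right alternative superalgebras}\label{sec:ras}

Unless something else is said, $F$ is a field of characteristic zero. All
algebras are finite-dimensional over $F$. A superalgebra is a
$\mathbb{Z}_2$-graded algebra $B=A\oplus M$ with even part $A$ and odd part
$M$. Ideals and isomorphisms are understood to be graded, and $B$ is
\emph{simple} if $B^2\neq0$ and its only ideals are $0$ and $B$. We use the
letters $a$, $b$, $c$ for even elements and $x$, $y$, $z$ for odd elements,
and we write
\[
(u,v,w)=(uv)w-u(vw),\qquad u\circ v=uv+vu,\qquad [u,v]=uv-vu.
\]
No signs depending on parity are included in these symbols.

\begin{Definition}
A superalgebra $B$ is \emph{right alternative} if
\[
(u,v,w)=-(-1)^{|v||w|}(u,w,v)
\]
for all homogeneous $u,v,w\in B$, where $|v|$ is the parity of $v$.
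\end{Definition}

Let $R_v$ be right multiplication by $v$. We write these operators to the
right of their arguments, so that $uR_vR_w=(uv)w$. The definition is
equivalent to
\begin{equation}\label{eq:R}
R_aR_u+R_uR_a=R_{a\circ u},\qquad R_xR_y-R_yR_x=R_{[x,y]}
\end{equation}
for all $a\in A$, $u\in B$ and $x,y\in M$. Applying these operators to even
and odd elements gives
\begin{align}
(ax)y-(ay)x&=a[x,y],\label{eq:axy}\\
(xa)y+(xy)a&=x(a\circ y),\label{eq:xay}\\
(xy)z-(xz)y&=x[y,z],\label{eq:xyz}\\
(ab)x+(ax)b&=a(b\circ x),\label{eq:abx}\\
(xa)b+(xb)a&=x(a\circ b).\label{eq:xab}
\end{align}
The superalgebra $B^1=F1\oplus B$ obtained by adjoining an even unit is again
right alternative.

An even element $a$ generates an associative subalgebra, and $R_{a^k}=R_a^k$,
see Lemma~\ref{lem:powers}. A subspace of $A$ is \emph{nil} if all its
elements are nilpotent. The largest nil ideal of $A$ is called the \emph{nil
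radical}, and will always be denoted by $N$. We call $A$ \emph{semisimple} if
$N=0$.

\subsection{Some simple right alternative superalgebras}\label{sec:list}

Let $F$ be algebraically closed. The following superalgebras are simple and
right alternative. Products of basis elements that are not listed are zero.
\begin{itemize}\itemsep=2pt
\item The \emph{associative superalgebras} $\Mat_{m|n}(F)$, with $m\geq1$ and
$n\geq0$, and $\mathrm{Q}_n(F)$, with $n\geq1$. The first is $\Mat_{m+n}(F)$
with the two diagonal blocks as even part. The second is
$\Mat_n(F)\oplus\Mat_n(F)\xi$, where $\xi$ is odd, commutes with all matrices
and satisfies $\xi^2=1$.

\item The \emph{octonion algebra} $\mathbb{O}$, with zero odd part.

\item The superalgebras $\BB_{n|n}$, $n\geq2$, of \emph{abelian
type}~\cite{PS15}. They have even basis $e_i$ and odd basis $x_i$, indexed by
$i\in\mathbb{Z}/n\mathbb{Z}$, and
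\[
e_ie_i=e_i,\qquad e_ix_i=x_ie_{i+1}=x_i,\qquad x_ix_i=e_i.
\]

\item The superalgebras $\BB_{2|2}(\nu)$, $\nu\in F$, also of abelian
type~\cite{PS15}. They differ from $\BB_{2|2}$ only in the products of odd
elements, which are
\[
x_1x_1=x_1x_2=e_1,\qquad x_2x_1=e_2,\qquad x_2x_2=\nu e_2.
\]

\item The \emph{asymmetric doubles} $\BB_{4|4}(w)$, see~\cite{PS20,PSsurvey},
where $w\in\Mat_2(F)$ has trace one. The even part is $\Mat_2(F)$, the odd
part is a copy $\{\ol a\mid a\in\Mat_2(F)\}$ of it, and
\[
a\cdot\ol b=\ol{ab+\tr(b)[w,a]},\qquad
\ol a\cdot b=\ol{\tr(b)a-ab},\qquad
\ol a\cdot\ol b=\tr(b)a.
\]

\item The superalgebra $\BB_{1|1}=Fe\oplus Fx$ of~\cite{SMS}, where
\[
ee=e,\qquad ex=x,\qquad xe=0,\qquad xx=e.
\]
\end{itemize}
All of them except $\BB_{1|1}$ have a unit.

\begin{Note}
We have chosen bases and parameters that keep the tables short, and they need
not agree with those of the cited papers. Only the table of $\BB_{1|1}$ is
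used in our proofs.
\end{Note}

\section{Traces, radicals and the simple superalgebras}\label{sec:trace}

This section collects what we need from the existing structure theory, and
ends with the statement of the classification.

\subsection{The trace form}

The starting point is Albert's theorem, which we combine with the classical
description of semisimple alternative algebras~\cite[Chapter~III]{Schafer}.

\begin{Theorem}[\cite{Albert49,Albert54,Thedy}]\label{th:Albert}
Let $A$ be a finite-dimensional right alternative algebra over an
algebraically closed field $F$ of characteristic different from two, with nil
radical $N$. Then $A/N$ is a direct sum of ideals, each isomorphic to a matrix
algebra $\Mat_n(F)$ or to $\mathbb{O}$.
\end{Theorem}

Like Albert, we detect the radical by traces of right multiplications. For a
right alternative superalgebra $B=A\oplus M$, define
\[
t\colon\ A\longrightarrow F,\qquad t(a)=\tr(R_a\colon B\to B).
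\]
This is the ordinary trace on the whole of $B$, and not the supertrace. The
reason for the choice is the second relation in~\eqref{eq:R}, which gives
\begin{equation}\label{eq:tsym}
t(xy)=t(yx)\qquad\text{for all } x,y\in M.
\end{equation}

\begin{Lemma}\label{lem:trace}
The function $t$ has the following properties.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] If $a\in A$ is nilpotent, then $t(a)=0$.
\item[$(ii)$] For all $a,b\in A$, we have $t(ab)=t(ba)=\tr(R_aR_b)$.
\item[$(iii)$] The nil radical is $N=\{a\in A\mid t(aA)=0\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part $(i)$ follows from $R_{a^k}=R_a^k$. In particular, $t$ descends to $A/N$.
An element that is nilpotent modulo $N$ is nilpotent, so $t$ vanishes on the
nilpotent elements of $A/N$.

Assume first that $F$ is algebraically closed, and let $S$ be one of the
summands of $A/N$ in Theorem~\ref{th:Albert}. The traceless matrices, and
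likewise the traceless octonions, are spanned by elements of square zero.
Hence $t$ is a multiple of the usual trace on $S$. Take a preimage in $A$ of
the unit of $S$. It generates a commutative associative subalgebra, in which
we can lift the unit of $S$ to an idempotent $g$. Then $R_g$ is a non-zero
projection, and
\begin{equation}\label{eq:rank}
t(g)=\operatorname{rank}R_g\neq0.
\end{equation}
So the multiple is non-zero, and the form $t(ab)$ is symmetric and
non-degenerate on $A/N$. This proves $(iii)$. It also proves $(ii)$, since
$2\tr(R_aR_b)=t(a\circ b)$ by~\eqref{eq:R}.

For general $F$, we extend scalars to the algebraic closure. This gives
$(ii)$. The radical of a bilinear form commutes with extension of scalars, so
$\{a\mid t(aA)=0\}$ is a nil ideal of $A$. It contains $N$ by $(i)$, and
$(iii)$ follows.
\end{proof}

\subsection{The simple superalgebras}

We will use the following theorem of Pchelintsev and Shashkov. Their list also
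contains Shestakov's alternative superalgebras, which do not occur in
characteristic zero.

\begin{Theorem}[\cite{PS20}]\label{th:PS}
Let $B=A\oplus M$ be a simple finite-dimensional right alternative
superalgebra over an algebraically closed field of characteristic zero. Assume
that $B$ is unital, that $M\neq0$ and that $A$ is semisimple. Then $B$ is
isomorphic to $\Mat_{m|n}(F)$, to $\mathrm{Q}_n(F)$, to $\BB_{n|n}$ with
$n\geq2$, to $\BB_{2|2}(\nu)$ or to an asymmetric double.
\end{Theorem}

Our main result needs neither the unit nor the semisimplicity.

\begin{Theorem}\label{th:main}
Let $B=A\oplus M$ be a simple finite-dimensional right alternative
superalgebra over a field $F$ of characteristic zero. Then $A$ is either
semisimple or nil. If $F$ is algebraically closed and $A$ is not nil, then $B$
is isomorphic to one of
\[
\Mat_{m|n}(F),\quad \mathrm{Q}_n(F),\quad \mathbb{O},\quad
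\BB_{n|n}\ (n\geq2),\quad \BB_{2|2}(\nu),\quad \BB_{4|4}(w),\quad \BB_{1|1}.
\]
In particular, over such a field the first six entries exhaust the simple
unital superalgebras.
\end{Theorem}

We prove this in Section~\ref{sec:proof}, after two sections of preparation.

\section{Extending the radical of the even part}\label{sec:radical}

In this section, $B=A\oplus M$ is any finite-dimensional right alternative
superalgebra. If $N$ is to be the even part of an ideal, the odd part of that
ideal must lie in
\[
K=\{x\in M\mid xM\subset N\}.
\]

\begin{Theorem}\label{th:radical}
The subspace $N\oplus K$ is an ideal of $B$. It contains every ideal whose
even part is nil.
\end{Theorem}

Of the inclusions that must be checked, the difficult one is $MN\subset K$. We
first establish the others, using two identities for the trace. Throughout the
section, $a\equiv b$ means that $a-b\in N$.

\begin{Lemma}\label{lem:two}
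For all $a,b\in A$ and $x,y\in M$, we have
\begin{gather}
t((ax)y)=t(a(xy)),\label{eq:t1}\\
t([a\circ x,y]\,b)+t(a\,[b\circ x,y])=t(a\,(b\circ[x,y])).\label{eq:t2}
\end{gather}
Consequently,
\begin{equation}\label{eq:stable}
[n\circ x,y]\equiv0\qquad\text{for all } n\in N.
\end{equation}
\end{Lemma}

\begin{proof}
In any algebra,
\[
(a,x,y)+(x,y,a)+(y,a,x)=[ax,y]+[xy,a]+[ya,x].
\]
By~\eqref{eq:tsym} and Lemma~\ref{lem:trace}, the function $t$ vanishes on the
right-hand side. Since $(y,a,x)=-(y,x,a)$, we get
\[
t((a,x,y))=t((y,x,a))-t((x,y,a)).
\]
The left-hand side is symmetric in $x$ and $y$, and the right-hand side is
skew-symmetric. Hence both are zero, which is~\eqref{eq:t1}.

By Lemma~\ref{lem:trace}$(ii)$, the relations~\eqref{eq:R} and the cyclic
invariance of the trace,
\begin{align*}
t([a\circ x,y]\,b)
&=\tr\bigl(R_a(R_xR_yR_b+R_yR_bR_x-R_xR_bR_y-R_bR_yR_x)\bigr),\\
t(a\,[b\circ x,y])
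&=\tr\bigl(R_a(R_bR_xR_y+R_xR_bR_y-R_yR_bR_x-R_yR_xR_b)\bigr).
\end{align*}
The sum is $\tr\bigl(R_a(R_{[x,y]}R_b+R_bR_{[x,y]})\bigr)$, which
gives~\eqref{eq:t2}.

Now take $a=n\in N$ in~\eqref{eq:t2}. The second term and the right-hand side
vanish, so $t([n\circ x,y]\,b)=0$ for all $b$. Thus~\eqref{eq:stable} follows
from Lemma~\ref{lem:trace}$(iii)$.
\end{proof}

\begin{Lemma}\label{lem:K}
We have $MK\subset N$, $AK+KA\subset K$ and $NM\subset K$.
\end{Lemma}

\begin{proof}
Let $k\in K$. By~\eqref{eq:t1} and~\eqref{eq:tsym},
\[
t(a(xk))=t((ax)k)=t(k(ax))=0
\]
for all $a$, hence $xk\in N$. Then~\eqref{eq:axy} and~\eqref{eq:xay} give
\[
(ak)x=(ax)k+a[k,x]\equiv0,\qquad (ka)x=k(a\circ x)-(kx)a\equiv0,
\]
so $ak$ and $ka$ belong to $K$.

Let $n\in N$. Using first~\eqref{eq:stable} and then~\eqref{eq:xay}, we find
\[
(nx)y+(xn)y\equiv y(n\circ x)\equiv(yn)x.
\]
So $(nx)y\equiv(yn)x-(xn)y$ is skew-symmetric in $x$ and $y$ modulo $N$.
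By~\eqref{eq:axy} it is also symmetric modulo $N$. Hence $(nx)y\equiv0$, that
is, $nx\in K$.
\end{proof}

To handle $MN$, we introduce the subspaces
\[
W=K+MN\subset M,\qquad E=N+WM\subset A.
\]
We want to show that $E=N$. The next lemma turns right multiplication on $E/N$
into left multiplication on $M$.

\begin{Lemma}\label{lem:W}
We have $AW+WA\subset W$. Moreover, for all $a\in A$, $n\in N$, $x,y\in M$ and
$w\in W$,
\begin{gather}
a(xn)-(ax)n\in K,\label{eq:commute}\\
wy\equiv yw,\label{eq:Wsym}\\
(wy)a\equiv w(ay).\label{eq:transfer}
\end{gather}
\end{Lemma}

\begin{proof}
By~\eqref{eq:abx}, we have $a(xn)-(ax)n=(an)x-a(nx)$, which lies in $K$ by
Lemma~\ref{lem:K}. This proves~\eqref{eq:commute} and, since $AK\subset K$,
also $AW\subset W$. By~\eqref{eq:xab}, we have
$(xn)a=x(n\circ a)-(xa)n\in MN$. Since $KA\subset K$, we get $WA\subset W$.

If $w\in K$, both sides of~\eqref{eq:Wsym} lie in $N$. If $w=xn$, we write
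$w=n\circ x-nx$, and use~\eqref{eq:stable} for the first term and $nx\in K$
for the second. This proves~\eqref{eq:Wsym}.

It remains to prove~\eqref{eq:transfer}. From~\eqref{eq:axy}
and~\eqref{eq:Wsym}, we get
\begin{equation}\label{eq:aw}
(aw)y=(ay)w+a[w,y]\equiv w(ay).
\end{equation}
Next we use~\eqref{eq:xay} twice:
\begin{align*}
(wa)y+(wy)a&=w(ay)+w(ya),\\
(ya)w+(yw)a&=y(aw)+y(wa).
\end{align*}
The elements $w$, $aw$ and $wa$ all lie in $W$. By~\eqref{eq:Wsym}, the second
equation therefore gives
\[
w(ya)+(wy)a\equiv(aw)y+(wa)y.
\]
When we add this to the first equation, the terms $(wa)y$ and $w(ya)$ cancel,
and we are left with $2(wy)a\equiv w(ay)+(aw)y$. Now~\eqref{eq:transfer}
follows from~\eqref{eq:aw}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:radical}]
\textit{Step $1$.} We show that $EA\subset E$ and $EM\subset W$. The first
inclusion is immediate from~\eqref{eq:transfer}. For the second, note that
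$E=N+MW$ by~\eqref{eq:Wsym}, and that $NM\subset K\subset W$. For $w\in W$,
equation~\eqref{eq:xyz} gives
\[
(xw)y=(xy)w+x[w,y]\in AW+MN\subset W.
\]

\textit{Step $2$.} We show that $E$ acts nilpotently from the left on $M/K$.
Define
\[
W_0=M,\qquad W_{i+1}=K+W_iN,
\]
so that $W_1=W$. The operators $R_n$, $n\in N$, are nilpotent, and
by~\eqref{eq:R} they form a set closed under the product $ST+TS$. By
Jacobson's theorem on weakly closed sets~\cite[Chapter~II,
Section~2]{Jacobson}, such a set of operators on a finite-dimensional space
generates a nilpotent associative algebra. Since $KN\subset K$, it follows
that $W_m=K$ for some $m$.

We claim that $EW_i\subset W_{i+1}$ for all $i$. For $i=0$ this is Step~1.
Assume that it holds for $i$, and let $c\in E$, $u\in W_i$ and $n\in N$.
By~\eqref{eq:commute},
\[
c(un)\in(cu)n+K\subset W_{i+1}N+K=W_{i+2}.
\]
Since also $cK\subset K$, the claim holds for $i+1$.

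\textit{Step $3$.} We show that $E=N$. Let $c\in E$, $w\in W$ and $y\in M$.
Applying~\eqref{eq:transfer} $m$ times and then Step~2, we get
\[
(wy)R_c^m\equiv w\bigl(c(c(\cdots(cy)\cdots))\bigr)\in MK\subset N.
\]
Hence $ER_c^m\subset N$. In particular $c^{m+1}=cR_c^m\in N$, so $c$ is
nilpotent and $t(c)=0$. Thus $t(E)=0$. Since $EA\subset E$, we get $t(EA)=0$,
and $E\subset N$ by Lemma~\ref{lem:trace}$(iii)$.

\textit{Step $4$.} By Step~3, we have $WM\subset N$, so
$MN\subset W\subset K$. Together with Lemma~\ref{lem:K} and the definitions of
$N$ and $K$, this shows that $N\oplus K$ is an ideal. If $I_0\oplus I_1$ is
any ideal with $I_0$ nil, then $I_0\subset N$ and $I_1M\subset I_0\subset N$,
so $I_1\subset K$.
\end{proof}

\section{Superalgebras without a unit}\label{sec:nonunital}

A non-zero semisimple even part has a unit, but the example $\BB_{1|1}$ shows
that it need not be a unit of the superalgebra. Among simple superalgebras,
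this is the only exception.

\begin{Proposition}\label{prop:nonunital}
Let $F$ be algebraically closed, and let $B=A\oplus M$ be a simple right
alternative superalgebra with semisimple even part. Then $B$ is unital or
isomorphic to $\BB_{1|1}$.
\end{Proposition}

\begin{proof}
Since $B^2\neq0$, we have $A\neq0$. As $N=0$, the ideal of
Theorem~\ref{th:radical} is proper, hence zero. This means that
\begin{equation}\label{eq:nondeg}
x\in M,\quad xM=0\quad\Longrightarrow\quad x=0.
\end{equation}
Let $e$ be the unit of $A$. We work in $B^1$ and put $f=1-e$. This is an
idempotent with $fA=Af=0$.

\textit{Step $1$.} We show that $fM=0$. Let $\varphi(x,y)=(fx)y$, which is
symmetric by~\eqref{eq:axy}. Equation~\eqref{eq:abx} gives
$fx+(fx)f=f(f\circ x)$, and~\eqref{eq:xay} gives $((fx)f)y=(fx)(f\circ y)$.
Multiplying the first of these by $y$ and using the second, we get
\[
\varphi(x,y)=\varphi(f\circ x,y)-\varphi(x,f\circ y).
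\]
The right-hand side is skew-symmetric. Hence $\varphi=0$, and $fM=0$
by~\eqref{eq:nondeg}.

\textit{Step $2$.} Since $R_f$ is a projection, we have $M=X\oplus Y$, where
\[
X=\{x\in M\mid xf=0\},\qquad Y=\{y\in M\mid yf=y\}.
\]
If $Y=0$, then $e$ is a unit of $B$. We assume from now on that $Y\neq0$, and
show that $X=0$.

By~\eqref{eq:xay} and Step~1, we have $(xf)y=x(yf)$ for all $x,y\in M$, so
$XY=YX=0$. For $a\in A$, the operator $R_a$ anticommutes with the projection
$R_f$, which forces $R_aR_f=R_fR_a=0$. So $MA\subset X$ and $YA=0$. Taking
$b=f$ in~\eqref{eq:abx} gives $(ax)f=a(xf)$, so $AX\subset X$ and
$AY\subset Y$. For $a,b\in A$ and $y\in Y$, equation~\eqref{eq:abx} now reads
\begin{equation}\label{eq:module}
(ab)y=a(by).
\end{equation}
It follows that $A'=\{a\in A\mid aY=0\}$ is an ideal of $A$. For $x,z\in X$
and $y\in Y$, equation~\eqref{eq:xyz} gives $(xz)y=(xy)z+x[z,y]=0$, so
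$XX\subset A'$.

These inclusions show that $A'\oplus X$ is an ideal of $B$. It does not
contain $Y$, hence it is zero. Thus $M=Y$, and by~\eqref{eq:module} left
multiplication embeds $A$ into the endomorphism algebra of $Y$. In particular,
$A$ is associative.

\textit{Step $3$.} Since $MA=0$, equation~\eqref{eq:xay} becomes
\begin{equation}\label{eq:move}
(xy)a=x(ay).
\end{equation}
Let $g$ be a central idempotent of $A$. Then $M(gM)\subset gA$
by~\eqref{eq:move}. If $gy=0$, then $(gx)y=g[x,y]\in gA$ by~\eqref{eq:axy}.
Since $M=gM\oplus(e-g)M$, these two facts give $(gM)M\subset gA$. Hence
$gA\oplus gM$ is an ideal of $B$. It follows that $g$ is $0$ or $e$, so
$A\cong\Mat_n(F)$.

By~\eqref{eq:nondeg}, we can choose $x,y\in M$ with $xy\neq0$.
From~\eqref{eq:move} and~\eqref{eq:module}, we get
\[
(xy)(ab)=((xy)a)b=x(b(ay))=x((ba)y)=(xy)(ba).
\]
So the non-zero matrix $xy$ annihilates all commutators. For $n\geq2$ this is
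impossible, since every matrix unit off the diagonal is a commutator.
Therefore $A=Fe$. Finally, \eqref{eq:xyz} gives $(xy)z=(xz)y$ for all
$z\in M$, so $M=Fy$. After rescaling $y$ we have $yy=e$, and
$B\cong\BB_{1|1}$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:radical}, the subspace $N\oplus K$ is an ideal of the
simple superalgebra $B$. If it equals $B$, then $A=N$ is nil. Otherwise it is
zero, and $A$ is semisimple.

Let $F$ be algebraically closed and let $A$ be semisimple. If $M=0$, then $B$
is a matrix algebra or $\mathbb{O}$ by Theorem~\ref{th:Albert}. If $M\neq0$,
then by Proposition~\ref{prop:nonunital} either $B\cong\BB_{1|1}$, or $B$ is
unital and Theorem~\ref{th:PS} applies. The last assertion holds because the
even part of a unital superalgebra contains the unit, and so is not nil.
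\end{proof}

\begin{Remark}
Apart from division by two, the proof of Theorem~\ref{th:radical} uses the
characteristic only in~\eqref{eq:rank}. That theorem, and the first assertion
of Theorem~\ref{th:main}, therefore also hold in odd characteristic
$p>\dim B$. Some bound of this kind is needed. Shestakov's twisted
superalgebras of vector type~\cite{Shestakov98} give simple unital examples in
positive characteristic whose even part is a truncated polynomial algebra.
Lemma~\ref{lem:charp} gives a non-unital relative of these, of dimension $2p$,
for which the verification is short.
\end{Remark}

\section{Embedding of commutative algebras into simple superalgebras}
\label{sec:embedding}

We turn to simple superalgebras with nil even part. Our construction combines
two known ideas. As in the superalgebras of vector
type~\cite{McCrimmon,Shestakov98}, we double a commutative algebra by means of
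a derivation. As in the singular superalgebras~\cite{PS5,SMS}, we add one more
odd element, a switch, which interchanges the two halves of the double.

Let $\Gamma\neq0$ be a commutative associative algebra with an invertible
derivation $D\colon a\mapsto a'$ and a non-degenerate symmetric bilinear form
such that
\begin{equation}\label{eq:form}
\ip{ab}{c}=\ip{a}{bc},\qquad \ip{a'}{b}=-\ip{a}{b'}.
\end{equation}
A derivation of a commutative associative algebra vanishes on idempotents.
Hence $\Gamma$ has no non-zero idempotent, and is nilpotent.

\begin{Definition}
Let $\ol\Gamma=\{\ol a\mid a\in\Gamma\}$ be a copy of the vector space
$\Gamma$. The superalgebra $\SSS(\Gamma)$ has even part $\Gamma$, odd part
$\ol\Gamma\oplus Fs$ and products
\begin{alignat*}{2}
a\cdot b&=ab,&\qquad \ol a\cdot b&=\ol{ab}+\ip{a}{b}s,\\
a\cdot s&=\ol{a'},&\qquad \ol a\cdot s&=a,\\
a\cdot\ol{b'}&=\ol{2a'b+ab'}+\ip{a'}{b}s,&\qquad \ol a\cdot\ol{b'}&=2ab,
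\end{alignat*}
together with $s\cdot u=0$ for all $u\in\SSS(\Gamma)$. Since $D$ is
invertible, this defines all products.
\end{Definition}

\begin{Proposition}\label{prop:S}
The superalgebra $\SSS(\Gamma)$ is right alternative and simple. Its left
annihilator $\{u\mid u\cdot\SSS(\Gamma)=0\}$ is $Fs$.
\end{Proposition}

\begin{proof}
Write $T_b$ for right multiplication by $\ol{b'}$. We check~\eqref{eq:R} for
the five kinds of pairs of elements, the pair $(s,s)$ being trivial. All right
multiplications annihilate $s$, so it is enough to evaluate the operators on
$a$ and $\ol a$. We use~\eqref{eq:form} without further mention.

(i) We have $aR_bR_c=abc$ and $\ol aR_bR_c=\ol{abc}+\ip{ab}{c}s$. Hence
$R_bR_c=R_{bc}$, and so $R_bR_c+R_cR_b=R_{b\circ c}$.

(ii) We have $b\circ s=\ol{b'}$, and
\[
a(R_bR_s+R_sR_b)=\ol{(ab)'}+\ol{a'b}+\ip{a'}{b}s=aT_b,\qquad
\ol a(R_bR_s+R_sR_b)=2ab=\ol aT_b.
\]

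(iii) We have
\[
b\circ\ol{c'}=\ol{2b'c+2bc'}+\bigl(\ip{b'}{c}+\ip{c'}{b}\bigr)s
=2\,\ol{(bc)'},
\]
so we must show that $R_bT_c+T_cR_b=2T_{bc}$. By (i) and (ii), the left-hand
side equals $T_{bc}+U$, where $U=R_bR_sR_c+R_cR_sR_b$. Now
$\ol aU=2abc=\ol aT_{bc}$, and
\begin{align*}
aU&=\ol{(ab)'c+(ac)'b}+\bigl(\ip{(ab)'}{c}+\ip{(ac)'}{b}\bigr)s\\
&=\ol{2a'bc+a(bc)'}-\ip{a}{(bc)'}s=aT_{bc}.
\end{align*}

(iv) We have $[\ol{b'},s]=b'$. By (ii), the operator $T_bR_s-R_sT_b$ equals
$R_bR_s^2-R_s^2R_b$. It sends
\[
a\longmapsto(ab)'-a'b=ab',\qquad
\ol a\longmapsto\ol{(ab)'}-\ol{a'b}-\ip{a'}{b}s=\ol{ab'}+\ip{a}{b'}s,
\]
so it equals $R_{b'}$.

(v) We have $[\ol{b'},\ol{c'}]=d$, where $d=2(b'c-bc')$. From
\[
aT_bT_c=4a'bc+2ab'c,\qquad
\ol aT_bT_c=\ol{4a'bc+4ab'c+2abc'}-2\ip{a}{bc'}s,
\]
we see that $T_bT_c-T_cT_b$ sends $a$ to $ad$ and $\ol a$ to
$\ol{ad}+\ip{a}{d}s$. So it equals $R_d$.

This proves that $\SSS(\Gamma)$ is right alternative. The operator $R_s$ maps
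$\Gamma$ bijectively onto $\ol\Gamma$ and $\ol\Gamma$ bijectively onto
$\Gamma$. Its kernel is therefore $Fs$, and so is the left annihilator.

Let $I=I_0\oplus I_1$ be a non-zero ideal. If $I_0=0$, then $I_1R_s=0$, and so
$s\in I$. Assume that $I_0\neq0$. Since $R_s^2$ acts on $\Gamma$ as the
invertible map $D$, we have $D(I_0)=I_0$, and $\ol{I_0}=I_0R_s\subset I$.
Choose $a\in I_0$ and $b\in\Gamma$ with $\ip{a}{b}=1$. Then
$s=\ol a\cdot b-\ol{ab}\in I$. In both cases $I$ contains $s$, and hence also
$\ol\Gamma=\Gamma\cdot s$ and $\Gamma=\ol\Gamma\cdot s$. Thus $\SSS(\Gamma)$
is simple.
\end{proof}

To obtain algebras $\Gamma$ we use the trivial extension by the dual module.
Call a commutative associative algebra \emph{standard graded} if it has a
grading $C=C_1\oplus\dots\oplus C_r$, with $C_r\neq0$, and is generated by
$C_1$. Let $\Gamma_C=C\oplus C^*$, where $C$ is a subalgebra, $C^*C^*=0$ and
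\[
(c\alpha)(d)=(\alpha c)(d)=\alpha(cd),\qquad c,d\in C,\quad\alpha\in C^*.
\]
This algebra is commutative and associative. It is $\mathbb{Z}$-graded, with
$C_i$ in degree $i$ and $C_i^*$ in degree $-i$. Let $D$ be multiplication by
the degree, and put
\[
\ip{c+\alpha}{d+\beta}=\alpha(d)+\beta(c).
\]
There is no component of degree zero, so $D$ is an invertible derivation. The
first condition in~\eqref{eq:form} follows from the definition of $c\alpha$,
and the second holds because the form pairs opposite degrees. We write
$\SSS_C=\SSS(\Gamma_C)$.

\begin{Theorem}\label{th:embedding}
Let $C$ be a standard graded algebra over a field of characteristic zero. Then
$\SSS_C$ is a simple right alternative superalgebra of dimension $4\dim C+1$,
and its even part is nilpotent and contains $C$ as a subalgebra. If
$\widetilde C$ is another standard graded algebra, then
\[
\SSS_C\cong\SSS_{\widetilde C}\quad\Longleftrightarrow\quad
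C\cong\widetilde C.
\]
\end{Theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:S}. A standard graded
algebra $C$ is isomorphic, as a graded algebra, to $\bigoplus_iC^i/C^{i+1}$.
Hence isomorphic standard graded algebras are isomorphic as graded algebras,
and they give isomorphic superalgebras.

Conversely, let $\theta\colon\SSS_C\to\SSS_{\widetilde C}$ be an isomorphism,
and mark the data belonging to $\widetilde C$ with a tilde. Since $\theta$
preserves left annihilators, we have $\theta(s)=\lambda\tilde s$ for some
$\lambda\neq0$. Since $R_s^2$ acts on the even part as $D$, we get
\[
\theta(D(a))=\lambda^2\widetilde D(\theta(a))\qquad
\text{for all } a\in\Gamma_C.
\]
Comparing eigenvalues gives
\[
\{\pm1,\dots,\pm r\}=\lambda^2\{\pm1,\dots,\pm\tilde r\}.
\]
Hence $r=\tilde r$ and $\lambda^2$ is rational, and comparing the largest
elements shows that $\lambda^2=\pm1$.

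The subalgebra $C$ is the sum of the eigenspaces of $D$ with positive
eigenvalue. If $\lambda^2=1$, then $\theta$ maps $C$ onto $\widetilde C$. If
$\lambda^2=-1$, then $\theta$ maps $C$ onto $\widetilde C^*$, which has zero
multiplication. In that case $\tilde r=r=1$, so $C$ and $\widetilde C$ are
algebras of the same dimension with zero multiplication. In both cases
$C\cong\widetilde C$.
\end{proof}

\begin{Example}
Let $C=uF[u]/(u^{r+1})$. Then $\SSS_C$ has dimension $4r+1$, and its even part
contains an element with non-zero $r$-th power. For $r=1$, we get a singular
superalgebra of dimension five, as in~\cite{PS5,SMS}. For $r\geq2$, we get
simple superalgebras whose even part is nil but has non-zero multiplication.
\end{Example}

A classification problem is called \emph{wild} if it contains the problem of
classifying pairs of square matrices up to simultaneous similarity.

\begin{Corollary}\label{cor:wild}
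Over an algebraically closed field of characteristic zero, the classification
of simple finite-dimensional right alternative superalgebras with nil even
part is wild. This remains true if the even part $A$ is required to be
commutative and associative with $A^3=0$.
\end{Corollary}

\begin{proof}
Belitskii, Lipyanski and Sergeichuk~\cite{BLS} proved that, over an
algebraically closed field of characteristic different from two, it is a wild
problem to classify the local commutative associative algebras $F1\oplus C$
whose radical $C$ satisfies $C^3=0$ and $\dim C^2=3$. Two such algebras are
isomorphic if and only if their radicals are. Each such $C$ is standard
graded, with $C_2=C^2$ and $C_1$ any complement, and $\Gamma_C^3=0$. By
Theorem~\ref{th:embedding}, the map $C\mapsto\SSS_C$ is well defined and
injective on isomorphism classes. The structure constants of $\SSS_C$ are
affine functions of those of $C$, and the corollary follows.
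\end{proof}

\appendix
\section{Appendix}

The first lemma is classical~\cite{Albert49}, and we include its short proof.

\begin{Lemma}\label{lem:powers}
Let $a$ be an even element of a right alternative superalgebra $B$ over a
field of characteristic different from two. Put $a^1=a$ and $a^{k+1}=a^ka$.
Then $R_{a^k}=R_a^k$ and $a^ja^k=a^{j+k}$ for all $j,k\geq1$.
\end{Lemma}

\begin{proof}
We work in $B^1$ and use induction on $k$. If $R_{a^k}=R_a^k$,
then~\eqref{eq:R} gives $R_{a\circ a^k}=2R_a^{k+1}$. Applying both sides to
$1$, we get $a\circ a^k=2a^{k+1}$, hence $R_{a^{k+1}}=R_a^{k+1}$. Finally,
$a^ja^k=a^jR_a^k=a^{j+k}$.
\end{proof}

\begin{Lemma}\label{lem:charp}
Let $F$ have characteristic $p>2$, let $A=F[u]/(u^p)$, and let $a'$ denote the
derivative of $a\in A$. Then $B=A\oplus\ol A$, with
\[
a\cdot b=ab,\qquad a\cdot\ol b=\ol{ab},\qquad \ol a\cdot b=0,\qquad
\ol a\cdot\ol b=a'b,
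\]
is a simple right alternative superalgebra whose even part is neither
semisimple nor nil.
\end{Lemma}

\begin{proof}
Clearly $R_bR_c=R_{bc}$. The operator $R_bR_{\ol c}+R_{\ol c}R_b$ sends $a$ to
$\ol{abc}$ and $\ol a$ to $a'bc$, so it is right multiplication by
$\ol{bc}=b\circ\ol c$. The operator $R_{\ol b}R_{\ol c}-R_{\ol c}R_{\ol b}$
sends $a$ to $a(b'c-c'b)$ and $\ol a$ to zero, so it is right multiplication
by $[\ol b,\ol c]$. This proves~\eqref{eq:R}.

Let $I=I_0\oplus I_1$ be a non-zero ideal. Since $\ol u\cdot\ol b=b$, we have
$I_0\neq0$. Since $(a\cdot\ol1)\cdot\ol1=a'$, the space $I_0$ is closed under
differentiation, so it contains $1$. As $1\cdot B=B$, we get $I=B$. Finally,
the nil radical of $A$ is $uA$, which is neither $0$ nor $A$.
\end{proof}

\end{document}
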